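\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\CR{\mathcal{R}}
\def\CA{\mathcal{A}}
\def\CE{\mathcal{E}}
\def\ind{\operatorname{ind}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Necks of arbitrary shape]{A gluing theorem for cohomotopy invariants\\ with necks of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable cohomotopy invariant of Bauer and Furuta is extended to complete, non-collapsed four-manifolds with uniformly positive scalar curvature at infinity. The connected sum theorem is shown to hold when the cylindrical neck is replaced by a wide region of positive scalar curvature of arbitrary shape, for families and for any compact group of symmetries.
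\end{abstract}
\maketitle

\section{Introduction}

Bauer \cite{B} proved that the stable cohomotopy invariant of \cite{BF} turns connected sums into smash products. His proof stretches a round cylinder $[-L,L]\times S^3$. Scalar curvature controls the spinor part of a monopole there, while Ricci curvature and the product structure control the one-form part. Is the cylinder needed? For the index of the Dirac operator it is not: Gromov and Lawson \cite{GL} developed index theory on complete manifolds whose scalar curvature is uniformly positive at infinity. This article proves a nonlinear counterpart, which contains the connected sum theorem as a special case.

Let a Riemannian four-manifold $M$ carry a $spin^c$-structure and a $spin^c$-connection, with Dirac operator $D$ on $S=S^+\oplus S^-$. Write
\[\CR=D^2-\nabla^*\nabla=\tfrac s4+F\]
for the Weitzenb\"ock term. Here $s$ is the scalar curvature and $F$ is half the curvature of the determinant line. So $\CR=s/4$ in the spin case, and $\CR=s/4$ on $S^+$ wherever $F$ is anti-selfdual. Call $M$ \emph{tame} if it is complete and
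\begin{itemize}
\item $\CR$ is uniformly positive outside a compact set,
\item the Sobolev inequality $\|u\|_{L^4}\le C\|u\|_{L^2_1}$ holds for functions on $M$,
\item a maximal positive subspace $H^+(M)\subset H^2_c(M;\R)$ has finite dimension $b^+(M)$.
\end{itemize}
The second condition holds, for instance, if the Ricci curvature is bounded below and the volumes of unit balls are bounded away from zero \cite{H}. The ends of a tame manifold need not be cylindrical or periodic. They may look like $S^2\times\R^2$, like the product of a small sphere with the hyperbolic plane, or like an infinite connected sum of copies of $S^1\times S^3$.

We work with families over a compact base $B$, equivariant under a compact Lie group $G$. For a virtual $G$-bundle $\xi$, let $\pi_G(B;\xi)$ be the group of stable fibrewise $G$-maps $S^\xi\to S^0$. A $G$-bundle $U$ has an Euler class $e(U)\in\pi_G(B;-U)$, represented by the inclusion $S^0\to S^U$.

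\begin{thm}\label{main}
Every tame family $M$ has an invariant
\[[\mu_M]\in\pi_G(B;\ind D_M-H^+(M)),\]
which is multiplicative under disjoint unions and is the Bauer--Furuta invariant if $M$ is closed. For each $\kappa>0$ there is a compact set $N\subset M$ with the following property. If a closed family $X$ contains $N$ and satisfies $\CR\ge\kappa$ on $S^+$ over $X\setminus N$, then
\[[\mu_X]=[\mu_M]\wedge e(H')\wedge e(\Xi).\]
Here $H'=H^+(X)/H^+(M)$, and $\Xi$ is a complex vector bundle for which excision identifies $\ind D_X$ with $\ind D_M-\Xi$. If $\CR\ge\kappa$ holds on $S^-$ over $X\setminus N$ as well, then $\Xi=0$.
\end{thm}

For $M=M_0\sqcup M_1$ this says that one may join large pieces of $M_0$ and $M_1$ by any positively curved neck. Up to Euler classes, the invariant of the result is $[\mu_{M_0}]\wedge[\mu_{M_1}]$. The set $N$ does not depend on $X$, and nothing further is assumed about the topology or geometry of $X\setminus N$. The factor $e(\Xi)$ is the one familiar from the blow-up formula.

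Cylindrical ends give a first application.

\begin{cor}\label{cut}
Let $X$ be a closed family and $Y\subset X$ an invariant bundle of closed two-sided hypersurfaces. Suppose that $Y$ has an invariant fibrewise metric of positive scalar curvature, and that $c_1$ is torsion on its fibres. Give $X\setminus Y$ cylindrical ends. Then
\[[\mu_X]=[\mu_{X\setminus Y}]\wedge e(C),\qquad C_b=\ker\bigl(H^2(X_b;\R)\to H^2(X_b\setminus Y_b;\R)\bigr).\]
\end{cor}

The fibres of $Y$ may be disconnected and non-separating, and may have positive first Betti number. The group and the monodromy may permute their components and exchange their sides. Bauer's theorem and its version for families are recovered in \ref{sum}.

The next two applications need ends of arbitrary shape. The first says that the invariant of a closed manifold is determined by $b^+$ and by a neighbourhood of bounded width of the set where positivity fails.

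\begin{cor}\label{range}
Given $m$ and positive constants $C_0,C_1,\dots$, there is a radius $r$ with the following property. Let $X_0,X_1$ be closed $spin^c$ four-manifolds with $b_1=0$, such that $\CR\ge1$ outside a union $K_i\subset X_i$ of $m$ unit balls. Suppose the $r$-neighbourhoods of $K_0$ and $K_1$ are isomorphic by a map taking $K_0$ to $K_1$. Suppose that on them the injectivity radius is at least $1/C_0$, and the $k$-th derivatives of the Riemann tensor and of $F$ are bounded by $C_k$ for all $k$.

If $b^+(X_0)=b^+(X_1)$, then the $\T$-equivariant invariants of $X_0$ and $X_1$ agree, for suitable orientations of $H^+$. If $b^+(X_0)>b^+(X_1)$, then the invariant of $X_0$ vanishes.
\end{cor}

\begin{cor}\label{teneight}
Let $M$ be a tame manifold and $d=\ind_\C D$. If $b^+(M)=0$, then $d\le0$. If $M$ is spin, with its spin connection, and $d>0$, then $b^+(M)\ge d+1$.
\end{cor}

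\noindent\emph{Earlier work.}
Invariants of families and of group actions were introduced by Szymik \cite{Sz1,Sz2}. Tomlin \cite{T} proved the connected sum formula for two families summed along sections. Equivariant connected sums appear in \cite{Sz2,Su,Ba}, and surgery on loops for numerical invariants of families in \cite{Q}. Manolescu \cite{Ma} and Khandhawit, Lin and Sasahira \cite{KLS} glue single manifolds along a connected three-manifold by means of Floer spectra. They need no curvature assumption, so their theorems and \ref{main} do not contain one another.

Monopoles on periodic ends of positive scalar curvature were studied by Veloso \cite{V} and Lin \cite{L}. For such ends Konno and Taniguchi obtained $10/8$-type inequalities and a cohomotopy invariant \cite{KT1,KT2}. This is the closest precedent for $[\mu_M]$ and for \ref{teneight}. Chodosh, Maximo and Mukherjee \cite{CMM} apply gauge theory to general ends by finding hypersurfaces of positive scalar curvature in them. No hypersurfaces are used in the proof of \ref{main}.

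The pointwise bound on the spinor goes back to \cite{KM}. Switching off the quadratic term on the neck and working with homotopies on bounded sets are ideas from \cite{B}. The new difficulty is that on a general end there is no Fredholm theory for $d^*+d^+$, and the one-form need not decay. I have not been able to remove the Sobolev inequality, or to bound the width of $N$ in terms of $\kappa$ alone. These questions are stated at the end.

\section{The setup}

Let $B$ be a compact metrizable $G$-space. A \emph{family} $M$ over $B$ is a locally trivial bundle of oriented four-manifolds $M_b$ without boundary, not necessarily connected. The fibres carry complete metrics, spinor bundles and $spin^c$-connections, and the local trivializations include the Hermitian bundles $S^\pm$. All data are smooth along the fibres and depend continuously on $b$ in $C^\infty_{loc}$.

The group $G$ acts continuously on $M$ and $S$, covering the action on $B$ and preserving all data. Its elements may be antilinear on $S$, as for $Pin(2)$; such elements act on forms with an extra sign. We may assume that $G$ contains the circle $\T$, acting by scalars.

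A family is \emph{closed} if its total space is compact. It is \emph{tame} if its fibres are tame, $\CR$ is uniformly positive outside a compact subset of the total space, and in suitable local trivializations $g_{b'}/g_b\to1$ uniformly as $b'\to b$. Closed families are tame. A family $X$ \emph{contains} an invariant compact set $N\subset M$ if a neighbourhood of $N$ is equivariantly embedded in $X$ over $B$, preserving all data. Cutoff functions are compactly supported, take values in $[0,1]$, and in families are invariant.

We suppress the factor $\sqrt{-1}$ in forms. Selfdual forms are identified with tracefree Hermitian endomorphisms of $S^+$, and the norm on two-forms is scaled to give the operator norm. The $L^2$-norm on a fibre is $\|\cdot\|$, and $\|u\|_*=\|u\|+\sup|u|$. The intersection form is a positive multiple of
\[q(x,y)=\langle x^+,y^+\rangle-\langle x^-,y^-\rangle.\]
Adding a one-form $a$ to the connection gives a Dirac operator $D_a$, whose Weitzenb\"ock term on $S^\pm$ is $\CR+d^\pm a$. By completeness, $D_a$ is essentially selfadjoint on compactly supported spinors \cite{GL}. Indices refer to $D_a$ on $S^+$.

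Let $V,V'$ be $G$-bundles over $B$. An equivariant fibre preserving map $f$ from an invariant open subset of $V$ to $V'$ with compact zero set defines a class $[f]\in\pi_G(B;V-V')$, by collapsing. We use the following standard rules.
\begin{itemize}
\item[(a)] The class is unchanged by restriction to a neighbourhood of the zero set, and by homotopies with compact zero set.
\item[(b)] If $l$ is a surjective linear bundle map, then $[(f,l)]=[f|_{\ker l}]$.
\item[(c)] One has $[f\times f']=[f]\wedge[f']$. Adding a zero component with values in $U$ multiplies the class by $e(U)$.
\end{itemize}
The same rules hold for compact perturbations of linear Fredholm maps, on bounded open sets with no zeros on the boundary; compare \cite[\S2]{BF} and \cite[\S3]{B}.

The Bauer--Furuta invariant of a closed family is the class of
\begin{equation}\label{usual}
\mu(a,\phi)=(D_a\phi,\ d^+a+F^+-\sigma(\phi)),\qquad a\in\operatorname{im}d^*,
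\end{equation}
as a map from $L^2_k$ to $L^2_{k-1}$, $k\ge4$. Here $\sigma(\phi)=\phi\otimes\phi^*-\frac12|\phi|^2$. The two further components in \cite{BF}, namely $d^*a$ and the harmonic part of $a$, have been removed by rule (b). The Picard torus is absorbed in the base. The invariant which \cite{BF} attaches to a manifold $X$ is that of the family $X\times Pic^0(X)$, with the $spin^c$-structure twisted by the Poincar\'e bundle. In that situation all suspensions below have weights $0$ and $1$, as in \cite{BF}.

Now let $M$ be tame. Choose a $G$-bundle $H$ of closed two-forms, supported in a compact set, which represents a maximal positive subspace in each $H^2_c(M_b;\R)$. Of two such subspaces, each is the graph of a map from the other to its $q$-orthogonal complement. Scaling this map joins them through maximal positive subspaces, so $H$ is unique up to canonical deformation.

To see that $H$ exists, note that $H^2_c(M_b;\R)$ is a union of finite dimensional representations of the stabilizer of $b$. So it contains an invariant maximal positive subspace. Spread this over a neighbourhood of the orbit of $b$, patch by the interpolation just described, and choose representatives by a partition of unity and averaging.

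The first lemma replaces Fredholm theory for forms. It is a standard duality argument for indefinite inner products.

\begin{lem}\label{potential}
There is a constant $C_H$ such that for each compactly supported smooth selfdual form $\omega$ on a fibre $M_b$, the equation
\[d^+a=\omega+h^+,\qquad a\in\Omega^1(M_b),\ h\in H_b,\]
has a solution with $\|da\|+\|h\|\le C_H\|\omega\|$. If $(b,\omega)$ varies continuously, with supports in a compact set, then every solution with $da\in L^2$ extends to nearby parameters, continuously in $C^\infty_{loc}$ and with $\|da\|$ continuous.
\end{lem}

\begin{proof}
Let $Z_0$ be the space of closed compactly supported forms which are $q$-orthogonal to $H_b$. Maximality of $H_b$ gives $\|z^+\|\le\|z^-\|$ on $Z_0$. So for any selfdual $\omega\in L^2$, the functional $z^-\mapsto\langle\omega,z^+\rangle$ is well defined and has norm at most $\|\omega\|$. Represent it by an anti-selfdual form $y^-$ with $\|y^-\|\le\|\omega\|$. Then $y=\omega+y^-$ is $q$-orthogonal to $Z_0$, and $\|y\|\le\sqrt2\|\omega\|$.

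Determine $h\in H_b$ by $q(y+h,H_b)=0$. Then $y+h$ lies in the space $\CE$ of $L^2$-forms which are $q$-orthogonal to all closed compactly supported forms. Moreover
\begin{equation}\label{CH}
\|y+h\|+\|h\|\le C_H\|y\|/\sqrt2
\end{equation}
with a constant depending only on the forms in $H$. Elements of $\CE$ are weakly closed. If $\omega$ is smooth, then $y+h$ is smooth by elliptic regularity and exact by Poincar\'e duality.

We have shown that the map $(x,h)\mapsto(x-h)^+$ from $\CE\oplus H_b$ to selfdual $L^2$-forms is onto. In a local trivialization $\CE$ is independent of $b$, and this map is norm continuous in $b$. So it has a continuous family of right inverses near $b$. Hence a solution $(x,h)$ extends continuously in $L^2$, and by elliptic estimates in $C^\infty_{loc}$. Finally $d:\Omega^1\to d\Omega^1$ is a surjection of Fr\'echet spaces, since exactness is detected by periods. Such a surjection has a continuous, possibly nonlinear, section \cite{Mi}. This provides the primitives.
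\end{proof}

\begin{lem}\label{approx}
Let $K\subset M$ be compact and invariant, $K'$ an invariant compact neighbourhood, and $\epsilon>0$. Consider either selfdual forms or spinors. There are a finite dimensional representation $W$ and equivariant linear maps $\iota$ from $W$ to smooth sections and $p$ from sections to $W$, given by $L^2$-products with smooth sections, with the following properties. All these sections are supported in $K'$. On each fibre, $\Pi=\iota p$ has $L^2$-operator norm at most $2$, and for $u$ supported in $K$
\[\|\Pi u-u\|_*\le\epsilon\|u\|_{C^1},\qquad \|\Pi u-u\|\le\epsilon\|u\|_{L^2_1}.\]
\end{lem}

\begin{proof}
Multiply parallel transport along short geodesics by a normalized bump function of the distance and by a cutoff equal to $1$ near $K$. This gives an equivariant smoothing kernel. For a narrow bump, the operator has norm at most $3/2$ and satisfies both inequalities with $\epsilon/2$. By the theorems of Stone--Weierstrass and Peter--Weyl, the kernel is a uniform limit of finite sums $\sum s_k(x)\otimes t_k(y)$, where the $s_k,t_k$ lie in a finite dimensional invariant space $W$ of smooth sections supported in $K'$. Average a sufficiently close sum over $G$.
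\end{proof}

Call $(W,\iota,p)$ an \emph{$\epsilon$-approximation}. To define the invariant, choose $0<\kappa\le1$ and a cutoff $\rho$ such that $\CR\ge\kappa$ on $S^+$ wherever $\rho<1$. Put
\[\omega(\phi)=\rho\,(\sigma(\phi)-F^+).\]
The equations to be modelled are $D_a\phi=0$ and $d^+a=\omega(\phi)$. Choose in turn a large number $R$, a number $\Lambda\ge C_HR+2$, and an $\epsilon$-approximation for selfdual forms on $K=\supp\rho$, with $\epsilon$ small. Let
\[P=\{w\in B\times W:\ \|\iota w\|_*\le R,\ |w|\le R'\},\]
where $R'>|p\,\omega(\phi)|+1$ for all $\phi$ with $\|\phi\|\le R+1$. Write $P^\circ$ for the subset where both inequalities are strict.

A \emph{potential} is a continuous equivariant family $(a(w),h(w))$ over $P$ which vanishes at $w=0$ and satisfies
\begin{equation}\label{pot}
d^+a=\iota w+h^+,\qquad \|da\|+\|h\|\le\Lambda .
\end{equation}
These conditions are convex. To construct a potential, patch the local solutions of \ref{potential} with $\|da\|+\|h\|<C_H\|\iota w\|+1$, average over $G$, and subtract the value at $w=0$.

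A \emph{stabilization} consists of a $G$-bundle $E$ over $B$ and a continuous equivariant family of linear maps $j_w:E\to L^2(S^-)$, with supports in a compact set, such that
\[Q_w(\phi,e)=D_{a(w)}\phi-j_we\]
is onto for each $w$. We will see that the kernels form a vector bundle $V$ over $P$. Since $P$ is fibrewise star-shaped, $V$ is identified with the pullback of its restriction $V_0$ to $w=0$, uniquely up to homotopy. By definition $\ind D=V_0-E$. For $v=(\phi,e)\in V_w$ put
\begin{equation}\label{model}
f(w,v)=(w-p\,\omega(\phi),\ h(w),\ e)\in W\oplus H\oplus E,\qquad w\in P^\circ,\ \|v\|<R.
\end{equation}

\begin{thm}\label{class}
For large $R$ and small $\epsilon$, the map $f$ has compact zero set, and $[\mu_M]=[f]$ is independent of the choices. It is compatible with base change and multiplicative under disjoint unions. For closed families it is the class of \eqref{usual}.
\end{thm}

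In particular $[\mu_M]$ does not change under tame deformations of the metric and the connection, since these are families over $B\times[0,1]$.

\section{Proof of the gluing theorem}

The connections which occur have little in common far out on the neck. Their anti-selfdual curvature is bounded only in $L^2$ and may concentrate anywhere, and their holonomy is unrestricted. However, the Weitzenb\"ock formula on $S^+$ sees neither. So approximately harmonic positive spinors can be moved from one manifold to another. A count of indices then gives the missing control of negative spinors. Once this is established, three homotopies lead from the model for $X$ to the model for $M$.

\subsection{The a priori estimate}

\begin{lem}\label{apriori}
Fix $\kappa$, $\rho$ and $K'$. There is $R_0$ such that for all $R\ge R_0$ and $\Lambda$, all sufficiently small $\epsilon$, and each $\epsilon$-approximation, there is $\delta>0$ with the following property. Let $X$ be a complete manifold containing $K'_b$, with $\CR\ge\kappa$ on $S^+$ wherever $\rho<1$. If a one-form $a$ and a positive spinor $\phi$ on $X$ satisfy
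\begin{gather*}
\|\phi\|\le R+1,\qquad\|d^+a\|_*\le R+1,\qquad\|da\|\le\Lambda,\\
\|D_a\phi\|\le\delta,\qquad\|d^+a-\Pi\omega(\phi)\|_*\le\delta,
\end{gather*}
then $\|\phi\|<R_0-1$ and $\|d^+a\|_*<R_0-1$. For exact solutions, $\Pi$ may be replaced by $(1-t)+t\Pi$ with $t\in[0,1]$.
\end{lem}

\begin{proof}
Let $\delta\le1$, and let $\phi_1$ be the component of $\phi$ in the spectral subspace $D_a^2\le\delta$. Then $\|\phi-\phi_1\|\le\sqrt\delta$, and $\|D_a^k\phi_1\|\le R+1$ for all $k$.

Cover $K$ by small balls in $K'$. The closed form $da$ is bounded in $L^2$, and its selfdual part is bounded pointwise. By interior estimates, $a$ is bounded in $L^8_1\subset C^0$ in a local Coulomb gauge. In that gauge, interior estimates for the Dirac operator bound the spinors $D_a^k\phi_1$ successively in $L^2_1$, $L^4_1$, $L^8_1$ and $L^8_2\subset C^1$. So $\|\omega(\phi_1)\|_{C^1}$ and the Lipschitz constant of $|\phi_1|$ near $K$ are bounded in terms of $R$, $\Lambda$ and the geometry of $K'$. Choosing first $\epsilon$ and then $\delta$ small, we get
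\[\|d^+a-\omega(\phi_1)\|_*\le\kappa/2.\]
For exact solutions $\phi_1=\phi$, and this also holds with $(1-t)+t\Pi$ in place of $\Pi$. It follows that
\[\langle(\CR+d^+a)\phi_1,\phi_1\rangle\ge(1-\rho)\kappa|\phi_1|^2+\rho\bigl(\tfrac s4+\tfrac12|\phi_1|^2\bigr)|\phi_1|^2-\tfrac\kappa2|\phi_1|^2.\]

Choose $m>0$ with $s/4+m^2/2\ge\kappa$ on $K$. Where $|\phi_1|>m$, Kato's inequality gives $\Delta|\phi_1|+\frac\kappa2|\phi_1|\le|D_a^2\phi_1|$. Put $u=\max(|\phi_1|-m,0)$. Multiplying by $\chi^2u$, for a cutoff $\chi$, and integrating yields
\[\tfrac\kappa2\|\chi u\|^2\le\|u\,d\chi\|^2+\|u\|\,\|D_a^2\phi_1\|.\]
By completeness we may let $\chi\to1$ with $\sup|d\chi|\to0$. So $\|u\|\le2\delta(R+1)/\kappa$. For small $\delta$, the Lipschitz bound now gives $|\phi_1|\le m+1$ on $K$.

This bounds $\|d^+a\|_*$ independently of $R$ and $\Lambda$. The integrated Weitzenb\"ock formula
\[\tfrac\kappa2\|\phi_1\|^2\le\|D_a\phi_1\|^2+\tfrac{m^2}2\int_K|\phi_1|^2\]
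does the same for $\|\phi\|$. These bounds determine $R_0$.
\end{proof}

\subsection{Transplanting spinors}

Call a Dirac operator on $S^+$ or on $S^-$ \emph{coercive outside} a compact set $K_1$ if $\|D\phi\|^2\ge\kappa\|\phi\|^2$ for all $\phi$ supported outside $K_1$.

Consider operators $Q=D-j$ and $Q'=D'-j'$ on two complete manifolds, with the same finite dimensional space $E$. Suppose that open subsets of the two manifolds are identified, and that the spinors over them are identified by a bundle map preserving $L^2$-norms. Suppose this common open set contains $K_1$, that $j,j'$ are supported in $K_1$, and that $D,D'$ are Fredholm and coercive outside $K_1$. Call $Q$ and $Q'$ \emph{$\eta$-close} if the common set supports a cutoff $\chi$, equal to $1$ near $K_1$ and with $|d\chi|\le\eta$ in both metrics, such that
\[\|Qv-Q'v\|\le\eta\,\bigl(\|v\|+\min(\|Qv\|,\|Q'v\|)\bigr)\]
whenever the spinor part of $v$ is supported in $\supp\chi$. Differences of spinors on the two manifolds are measured on their union.

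Closeness holds if the metrics, Clifford multiplications, connections and stabilizations differ sufficiently little on $\supp\chi$. Indeed, $Q-Q'$ is then the sum of a small coefficient times $\nabla$ and a small bounded operator. The Weitzenb\"ock formula bounds $\|\nabla\phi\|$ by $\|D\phi\|+C\|\phi\|$, where $C$ depends only on a lower bound for the Weitzenb\"ock term. Note that only the difference of the two connections has to be small.

\begin{lem}\label{transplant}
Given $\kappa$ and $C$, there is $c>0$ with the following property. Suppose $Q'$ has a right inverse of norm at most $C$, and $Q$ is $\eta$-close to $Q'$ with $10\eta<c$. Let $V$ and $\Xi$ be the spectral subspaces of $|Q|$ and $|Q^*|$ for $[0,c]$. Then cutting off and projecting defines an isometric isomorphism $u:V\to\ker Q'$, and for $v\in V$
\[\|Qv\|\le10\eta\|v\|,\qquad\|uv-v\|\le10\eta\|v\|/c .\]
Moreover $\ind D'-\ind D=\dim\Xi\ge0$. If the indices agree, then $V=\ker Q$ and $Q$ has a right inverse of norm at most $1/c$.
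\end{lem}

\begin{proof}
Let $v=(\phi,e)$ satisfy $\|Qv\|\le t\|v\|$ with $\eta\le t\le1$, and put $v_\chi=(\chi\phi,e)$. We have
\[D((1-\chi)\phi)=(1-\chi)Qv-d\chi\cdot\phi,\qquad Qv_\chi=\chi Qv+d\chi\cdot\phi.\]
Coercivity and closeness therefore give
\begin{equation}\label{cutoff}
\|v-v_\chi\|\le2\kappa^{-1/2}t\|v\|,\qquad\|Q'v_\chi\|\le5t\|v\|.
\end{equation}
Let $u_0v$ be the orthogonal projection of $v_\chi$ to $\ker Q'$. Define $c$ by $1/(2c)=2\kappa^{-1/2}+5C$. Then $\|u_0v-v\|\le t\|v\|/(2c)$. Taking $t=c$ shows that $u_0$ is injective on $V$.

Now apply \eqref{cutoff} to $\ker Q'$, with the roles exchanged and $t=\eta$. This gives a space of dimension $\dim\ker Q'$ on which $\|Qv\|\le10\eta\|v\|$. So $V$ has exactly this dimension, and it coincides with the spectral subspace for $[0,10\eta]$. Thus we may take $t=10\eta$ on $V$. Let $u$ be the isometric part of the polar decomposition of $u_0$; this at most doubles the error.

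Finally $\dim V-\dim\Xi=\ind Q$ and $\dim V=\ind Q'$. If $\Xi=0$, then $|Q^*|\ge c$.
\end{proof}

\subsection{Uniform control on the ends}

We need an inequality of the form
\begin{equation}\label{minus}
\|\psi\|\le C\,(\|D_a\psi\|+\|\lambda\psi\|)
\end{equation}
for negative spinors, where $\lambda$ is a cutoff.

\begin{lem}\label{stab}
If \eqref{minus} holds for a compact equivariant family of one-forms $a$, then this family has a stabilization of norm at most $2$, supported in $\supp\lambda$, such that all $D_a-j$ have right inverses of norm at most $3C$.
\end{lem}

\begin{proof}
Take an $\epsilon$-approximation $(E,\iota,p)$ for negative spinors on $\supp\lambda$, and put $j=\lambda p^*(\iota^*\iota)^{1/2}$. Then $|j^*\psi|=\|\Pi(\lambda\psi)\|$, so $\|j\|\le2$. By the elliptic estimate,
\[\|\lambda\psi\|\le|j^*\psi|+\epsilon\, C'(\|D_a\psi\|+\|\psi\|),\]
where $C'$ depends on the family. For small $\epsilon$, substitution in \eqref{minus} gives $\|\psi\|\le3C\|(D_a-j)^*\psi\|$.
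\end{proof}

\begin{lem}\label{index}
Let $a$ be a one-form on $M_b$ with $da\in L^2$. Then \eqref{minus} holds on both $S^+$ and $S^-$, with $\lambda$ and $C$ depending only on $da$. The operator $D_a$ is Fredholm and $\ind D_a=\ind D_0$. This number is locally constant in $b$.
\end{lem}

\begin{proof}
Let $t\in[0,1]$, and let $\psi$ be supported outside a compact set $K_1$. The inequalities of Kato and Sobolev give
\[|\langle da\cdot\psi,\psi\rangle|\le C'\|da\|_{L^2(M_b\setminus K_1)}\,(\|\nabla_{ta}\psi\|^2+\|\psi\|^2).\]
For large $K_1$, all $D_{ta}$ are therefore coercive outside $K_1$ on both $S^+$ and $S^-$, with a possibly smaller constant. Let $\theta$ be a cutoff equal to $1$ near $K_1$. Coercivity for $(1-\theta)\psi$ yields \eqref{minus} with $\lambda=1$ on $\supp\theta$. By Rellich's lemma the operators are Fredholm.

Apply \ref{stab} and \ref{transplant} to nearby values of $t$, once on $S^+$ and once on $S^-$. The two resulting inequalities show that the index is locally constant in $t$. The same argument applies to $D_0$ as $b$ varies.
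\end{proof}

This is the only use of the Sobolev inequality. In the next lemma, fibres near $M_b$ are identified with $M_b$ by a local trivialization.

\begin{lem}\label{limit}
Let $b_n\to b$, and let $a_n$ be one-forms on open subsets of $M_{b_n}$ which exhaust $M_b$. Suppose that $\|da_n\|$ is bounded and $d^+a_n\to\omega$ in $C^\infty_{loc}$. After passing to a subsequence, there are one-forms $a$ and $\alpha_n$ on all of $M_b$ with
\[d\alpha_n=0,\qquad a_n-\alpha_n\to a\ \text{ in }C^\infty_{loc}.\]
In particular $d^+a=\omega$ and $\|da\|\le\liminf\|da_n\|$.
\end{lem}

\begin{proof}
By elliptic estimates, a subsequence of $da_n$ converges in $C^\infty_{loc}$. The limit has vanishing periods, so it equals $da$ for some $a$.

Let $N_1\subset M_b$ be a compact submanifold of codimension zero. Choose a larger one, $N_2$, such that every class in $H_1(N_1;\R)$ which vanishes in $M_b$ vanishes in $N_2$. On $N_2$ we have $d(a_n-a)\to0$. So $a_n-a$ is the sum of a closed form and a form tending to zero in $C^\infty(N_2)$. The periods of the closed form on $N_1$ factor through the image of $H_1(N_1;\R)$ in $H_1(M_b;\R)$. Hence its restriction to $N_1$ extends to a closed form on $M_b$. Let $N_1$ exhaust $M_b$ and take a diagonal sequence.
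\end{proof}

Let $\CA$ be the set of all one-forms $a$ on fibres of $M$ which satisfy \eqref{pot} for some $w\in P$ and some $h$. The forms $d^+a$ range over a bounded part of a finite dimensional bundle, and they are supported in a fixed compact set. So on $S^+$ the operators $D_a$ are coercive outside a fixed compact set.

\begin{lem}\label{uniform}
There are $\lambda$ and $C$ such that \eqref{minus} holds for all $a\in\CA$.
\end{lem}

\begin{proof}
Otherwise choose $a_n\in\CA$ violating \eqref{minus} with $C=n$ and with cutoffs $\lambda_n$ which equal $1$ on an exhausting sequence of sets. For a subsequence, \ref{limit} provides $a$ and $\alpha_n$.

The forms $a+\alpha_n$ all have the same differential. By \ref{index} they satisfy \eqref{minus} with fixed $\lambda$ and $C$. Choose stabilizations $j_n$ for them as in \ref{stab}. For any $\eta>0$ and large $n$, the operators $D_{a_n}-j_n$ and $D_{a+\alpha_n}-j_n$ on $S^+$ are $\eta$-close. Their indices agree by \ref{index}. So \ref{transplant} gives
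\[c\,\|\psi\|\le\|(D_{a_n}-j_n)^*\psi\|\le\|D_{a_n}\psi\|+2\|\psi\|_{L^2(\supp\lambda)}\]
with $c$ independent of $n$. This is a contradiction.
\end{proof}

\begin{lem}\label{extend}
Given a compact set $N_0\subset M$ and numbers $\Lambda_0,\eta>0$, there is an invariant compact set $N$ with the following property. Let $w\in P$, and let $(a,h)$ solve $d^+a=\iota w+h^+$ on $N_b$, with $\|da\|+\|h\|\le\Lambda_0$. Then there is a solution $(a_1,h_1)$ on all of $M_b$ with
\[\|da_1\|+\|h_1\|<\Lambda_0+1,\qquad\|h_1-h\|<\eta,\qquad|a_1-a|<\eta\ \text{ on }N_0.\]
\end{lem}

\begin{proof}
Otherwise take counterexamples $(w_n,a_n,h_n)$ on an exhausting sequence of sets. For a subsequence, $w_n\to w$, $h_n\to h$ and $a_n-\alpha_n\to a$ as in \ref{limit}. By \ref{potential}, the solution $(a,h)$ at $w$ is a limit of global solutions $(\tilde a_n,\tilde h_n)$ at $w_n$, with $\|d\tilde a_n\|\to\|da\|$. For large $n$, the pair $(\tilde a_n+\alpha_n,\tilde h_n)$ has the required properties.
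\end{proof}

\subsection{The class of a tame family}

\begin{proof}[Proof of \ref{class}]
Stabilizations exist by \ref{uniform} and \ref{stab}. By \ref{transplant} and \ref{index}, the kernels at nearby parameters are related by isometries close to the identity. So they form a subbundle of the bundle $L^2(S^+)\oplus E$. At a zero of $f$ we have $D_a\phi=0$ and $d^+a=\iota w=\Pi\omega(\phi)$. By \ref{apriori} there are no zeros on the boundary of the domain in \eqref{model}, so the zero set is compact.

Consider the choices in reverse order. Two stabilizations are compared with their sum by rule (b). Two potentials are joined by a segment. Two approximations are joined by
\[(W\oplus W',\ \iota+\iota',\ ((1-t)p,\,tp')),\qquad t\in[0,1].\]
These are again $\epsilon$-approximations, and at each end the superfluous summand is removed by rule (b). If $\epsilon$ is small enough for larger $R,\Lambda$ and smaller $\kappa$, then passing to these constants creates no new zeros, because $R_0$ does not depend on $R$ or $\Lambda$.

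All choices can be pulled back, which gives compatibility with base change. Two choices of $\rho$ and $H$ are joined by a choice over $B\times[0,1]$. For a disjoint union take direct sums of all data, with $R,\Lambda$ large and $\epsilon$ small, and use rule (c).

Now let $M$ be closed. Take $\rho=1$, let $H$ consist of the harmonic selfdual forms, and use the linear potential with $a(w)\in\operatorname{im}d^*$. Restrict \eqref{usual} to the set where $\|\phi\|<R$ and $\|d^+a\|_*<R$. For large $R$ this contains all zeros. Deform $\omega(\phi)$ linearly to $\Pi\omega(\phi)$. By \ref{apriori} no zero reaches the boundary, and the zeros are bounded in $L^2_k$ by elliptic regularity.

Add a variable $w\in W$ and a component $w$, and deform the latter to $w-p\,\omega(\phi)$. A shear of the target turns the map into
\[(D_a\phi,\ d^+a-\iota w,\ w-p\,\omega(\phi)).\]
The part of the middle component in $\operatorname{im}d^+$ is linear and surjective, and it vanishes exactly for $a=a(w)$. The harmonic part is $h(w)$. Use rule (b), add a variable $e\in E$ and a component $e$, and shear again. The result is
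\[(Q_w(\phi,e),\ w-p\,\omega(\phi),\ h(w),\ e).\]

There is a continuous equivariant family of automorphisms $\Phi_w$, compact perturbations of the identity, with $\Phi_0=1$ and $Q_w\Phi_w=Q_0$. To get it, compose the maps $1+Q_{w''}^{-1}(Q_{w'}-Q_{w''})$ along a fine subdivision of the segment from $0$ to $w$, where $Q^{-1}$ is the minimal right inverse. Precomposition with $\Phi_{tw}$ is a homotopy to a map whose first component is the linear surjection $Q_0$. Removing this component leaves \eqref{model}.
\end{proof}

\subsection{Choosing the compact set}

We turn to the formula in \ref{main}. Decreasing $\kappa$, we may assume that $\kappa\le1$ and that $\CR\ge\kappa$ outside a compact subset of $M$. Make the following choices on $M$, in this order.
\begin{itemize}
\item Fix $H$, $\rho$ and $R\ge R_0$. Put $\Lambda_0=(C_H+2)R$ and $\Lambda=2\Lambda_0+2$.
\item Fix an approximation and $\delta$ as in \ref{apriori}, and a potential $(a_M,h_M)$.
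\item Fix $\lambda$ and $C$ as in \ref{uniform}. Let $c$ be the constant which \ref{transplant} attaches to $\kappa$ and $3C$. Let $K_1$ contain $K'$ and the supports of $H$ and $\lambda$.
\item Fix a small $\eta>0$, and a cutoff $\chi$ equal to $1$ near $K_1$ with $|d\chi|\le\eta$.
\item Let $N\supset\supp\chi$ be given by \ref{extend} for $\supp\chi$, $\Lambda_0$ and $\eta/2$.
\end{itemize}
Below, $O(\eta)$ denotes a bound whose constant depends only on choices made before $\eta$. In particular it is independent of $X$.

Let $X$ be as in \ref{main}. Extend the forms of $H$ by zero, and let $H'$ be the bundle of harmonic selfdual forms on $X$ which are $q$-orthogonal to $H$. Then $H\oplus H'$ represents maximal positive subspaces. By Hodge theory, the equation
\[d^+a_X=\iota w+h_X^++h',\qquad a_X\in\operatorname{im}d^*,\ h_X\in H,\ h'\in H',\]
has a unique solution, which is linear in $w$. The form $y=da_X-h_X-h'$ satisfies $y^+=\iota w$ and
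\[\|\iota w\|^2-\|y^-\|^2=q(h_X,h_X)+\|h'\|^2.\]
So $\|y\|\le\sqrt2\|\iota w\|$ and $\|h'\|\le\|\iota w\|$. Since $q(y+h_X,H)=0$, the estimate \eqref{CH} gives
\[\|da_X\|+\|h_X+h'\|\le(C_H+2)\|\iota w\|\le\Lambda_0.\]
Hence the choices of $\rho$, $R$, $\Lambda$ and $(W,\iota,p)$ made on $M$ may also be used to compute $[\mu_X]$.

Let $Z=\{w\in P:h'(w)=0\}$. This set is compact and fibrewise star-shaped. For each $w\in Z$, approximate $(a_X,h_X)$ by \ref{extend}, and extend the approximation to nearby parameters by \ref{potential}. Patch, average over $G$, and subtract the value at $w=0$. This gives a potential $(a_1,h_1)$ on $M$, defined over $Z$, with
\[\|h_1-h_X\|\le\eta,\qquad|a_1-a_X|\le\eta\ \text{ on }\supp\chi.\]

The forms $a_M$ over $P$, together with the segments from $a_1$ to $a_M$ over $Z$, are a compact family in $\CA$. Choose a stabilization $(E,j)$ for it by \ref{stab}. The rank of $E$ depends on $X$, but the bounds do not. For $w\in Z$, the operators
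\[Q_w=D_{a_X(w)}-j\ \text{ on }X,\qquad Q'_w=D_{a_1(w)}-j\ \text{ on }M\]
are $\eta$-close. Let $V_w$, $\Xi_w$ and $u_w$ be as in \ref{transplant}.

The spectrum of $|Q_w|$ is discrete and varies continuously. It misses $c$ over $Z$, and hence over $P'=\{w\in P:\|h'(w)\|\le\tau\}$ for small $\tau>0$. So $V$ and $\Xi$ are vector bundles over $P'$. As $P'$ is star-shaped, $\Xi$ is pulled back from $B$. Together with $j$, the inclusion of $\Xi$ is a stabilization on $X$ over $P'$. Its kernel is the graph of $Q_w$ over $V_w$. By rules (a) and (b), $[\mu_X]$ is therefore the class of
\begin{equation}\label{Xmodel}
(w,v)\mapsto(f_X(w,v),\ h'(w),\ Q_wv),\qquad f_X(w,v)=(w-p\,\omega(\phi),\,h_X(w),\,e).
\end{equation}
Here $v=(\phi,e)\in V_w$, and the domain is given by $w\in P^\circ$, $\|h'(w)\|<\tau$ and $\|v\|<R$. At $w=0$ the isometry $u$ gives the \emph{excision isomorphism} of the theorem,
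\[\ind D_X=V_0-E-\Xi\cong\ker Q'_0-E-\Xi=\ind D_M-\Xi.\]

\subsection{The first homotopy}

Scale the last component of \eqref{Xmodel} to zero. At any zero during this homotopy we have $w\in Z$, $h_X(w)=0$ and $e=0$. So $d^+a_X=\Pi\omega(\phi)$ and
\[\|D_{a_X}\phi\|=\|Q_wv\|\le10\eta R.\]
For small $\eta$, Lemma \ref{apriori} keeps the zeros away from the boundary. Therefore
\[[\mu_X]=[(f_X,h')]\wedge e(\Xi).\]

\subsection{The second homotopy}

Let $f_1$ and $f_M$ be the maps \eqref{model} on $M$ for the potentials $(a_1,h_1)$ and $(a_M,h_M)$. Over $Z$, consider $(1-t)f_X+t\,f_1\circ u$. Write $uv=(\phi',e')$. For $\|v\|\le R$, the differences $\|\phi-\phi'\|$, $|e-e'|$ and $\|h_X-h_1\|$ are $O(\eta)$. The map $p\,\omega$ is Lipschitz on bounded subsets of $L^2$. So at a zero of the homotopy, $f_X(w,v)=O(\eta)$. Since $\|j\|\le2$, this gives
\[\|D_{a_X}\phi\|=O(\eta),\qquad\|d^+a_X-\iota w\|_*=O(\eta),\qquad\|d^+a_X-\Pi\omega(\phi)\|_*=O(\eta).\]
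For small $\eta$, Lemma \ref{apriori} applies on $X$. It shows that $w\in P^\circ$ and $\|v\|<R$.

Continue along the segment of potentials from $(a_1,h_1)$ to $(a_M,h_M)$. Here the zeros are exact solutions on $M$, and \ref{apriori} applies again.

Altogether we have a vector bundle with a metric over the closed set
\[(Z\times[0,1])\cup(P'\times\{0,1\}),\]
and a map $g_t$ on it with $g_0=f_X$ and $g_1=f_M$. This set is star-shaped in $w$. So the bundle is pulled back from $B\times[0,1]$, and it extends over $P'\times[0,1]$. Extend $g_t$ by Tietze's theorem and average over $G$. All zeros of $(g_t,h')$ lie over $Z$, where they form a compact set. So the choice of extension does not matter, and
\[[(f_X,h')]=[(f_M,h')].\]

\subsection{The third homotopy}

The map $(f_M,h')$ is defined over all of $P^\circ$ and has no further zeros there. On this larger domain, scale $h'$ to zero. The zeros stay in the compact zero set of $f_M$. Hence
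\[[(f_M,h')]=[\mu_M]\wedge e(H'),\]
and the formula of \ref{main} follows.

For the last assertion, choose $K_1$ large enough and $\eta$ small enough that \ref{transplant} also applies to a fixed stabilization of $D_M$ on $S^-$. If $\CR\ge\kappa$ on $S^-$ over $X\setminus N$, then the lemma on $S^-$ gives $-\ind D_X\le-\ind D_M$. Thus $\Xi=0$. This completes the proof of \ref{main}.\qed

\section{Applications and problems}

\begin{proof}[Proof of \ref{cut}]
As $c_1$ is torsion on the fibres of $Y$, they carry connections with flat determinant. This condition is convex, so there is a continuous invariant choice. Use it, together with the product metric, on an invariant collar of $Y$. There $\CR=s/4>0$. The family $M=X\setminus Y$ with cylindrical ends is tame. After stretching the collar, $X$ contains any given compact subset of $M$. So \ref{main} applies with $\Xi=0$, and it remains to identify $H'$ with $C$.

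Let $I$ be the image of $H^2_c(M_b;\R)$ in $H^2(X_b;\R)$. Poincar\'e duality gives $C_b=I^\perp$. Classes in $C_b$ are dual to cycles in $Y_b$, which can be pushed off $Y_b$. So $C_b\subset I$, and $I=H_b\oplus J\oplus C_b$ with $J$ negative definite. The orthogonal complement of $H_b\oplus J$ is nondegenerate of dimension $2\dim C_b$, and it contains the isotropic subspace $C_b$. Hence $\dim H'_b=\dim C_b$.

The $q$-orthogonal projection $C\to H'$ is injective, because $C$ is isotropic and orthogonal to $H$, while $q$ is negative definite on $(H\oplus H')^\perp$. So it is an isomorphism.
\end{proof}

Let $X$ be a closed family and $\Sigma\subset X$ an invariant subspace which is a finite covering of $B$. Remove small discs around $\Sigma$. Suppose their boundaries are paired by an equivariant involution over $B$ which is orthogonal, reverses orientations, and identifies the $spin^c$-structures. Let $X^\#$ be the glued family.

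\begin{prop}\label{sum}
One has $[\mu_{X^\#}]=[\mu_X]$.
\end{prop}

\begin{proof}
Give the discs rotationally symmetric metrics of positive scalar curvature, cylindrical near the boundary. Choose a connection with flat determinant on the necks of $X^\#$, and extend it over the discs with flat determinant. After stretching, both $X$ and $X^\#$ contain any given compact subset of the tame family $X\setminus\Sigma$ with cylindrical ends. In both cases $H'=0$ and $\Xi=0$.
\end{proof}

Take $X=X_0\sqcup X_1$ over $B=Pic^0(X_0)\times Pic^0(X_1)$, with Poincar\'e bundles normalized at the gluing points. Then \ref{sum} is Theorem 1.1 of \cite{B}. For two families with a section each, it is the formula of \cite{T}.

The next statement explains why little is lost by assuming $b^+(M)<\infty$.

\begin{prop}\label{large}
Let $B$ be a point and $G=\T$. Let $K'$ be a compact neighbourhood of a compact set $K_0$ in a $spin^c$-manifold, and let $\kappa>0$. There is a number $n$ such that $[\mu_X]=0$ for every closed $X$ which contains $K'$, has $\CR\ge\kappa$ on $S^+$ outside $K_0$, and has $b^+(X)>n$.
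\end{prop}

\begin{proof}
Take $\rho=1$ on $K_0$, with support in the interior of $K'$. Let $H$ consist of the harmonic selfdual forms on $X$. The linear potential satisfies $\|da\|+\|h\|\le3\|\iota w\|$. So by \ref{apriori}, the approximation $W$ can be chosen independently of $X$. Put $n=\dim W$. If $b^+(X)>n$, then $h$ takes values in a proper subspace of $H$. Hence the class is a multiple of $e(\R)=0$.
\end{proof}

\begin{proof}[Proof of \ref{range}]
Suppose there are counterexamples $X_0^r,X_1^r$ with $r\to\infty$. Base the common neighbourhoods at the centres of the $m$ balls. By Cheeger--Gromov compactness, a subsequence converges smoothly to a complete manifold $M$ of bounded geometry with at most $m$ components. The $spin^c$-structures and connections converge in suitable gauges. On $M$ we have $\CR\ge1$ outside a compact set.

Let $N\subset M$ be any compact neighbourhood of that set. For large $r$, a small change of metric and connection makes both $X_i^r$ contain $N$. This keeps $\CR\ge\frac12$ outside a fixed compact subset of the interior of $N$, and it does not affect the invariants.

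If $b^+(X_1^r)$ is unbounded, then by \ref{large} both invariants vanish for some $r$, which is a contradiction. Otherwise $b^+(M)$ is finite and $M$ is tame. For large $r$, Theorem \ref{main} gives
\[[\mu_{X_i^r}]=[\mu_M]\wedge e\bigl(\R^{\,b^+(X_i^r)-b^+(M)}\bigr),\qquad i=0,1.\]
Both assertions follow for this $r$, again a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{teneight}]
On the $\T$-fixed set, \eqref{model} is the map $w\mapsto(w-p\,\omega(0),h(w))$. For large $R$ and small $\epsilon$ the point $p\,\omega(0)$ lies in $P^\circ$. Scaling $h$ and $p\,\omega(0)$ to zero shows that this map represents $e(H)$.

If $b^+(M)=0$, we obtain a $\T$-map $(\R^n\oplus\C^{l+d})^+\to(\R^n\oplus\C^l)^+$ of degree one on the fixed sets. Such a map exists only if $d\le0$; see \cite[4.1]{B}.

In the spin case take $G=Pin(2)$. Let $\tilde\R$ be its nontrivial real line and $\mathbb H$ the quaternions. We obtain a $Pin(2)$-map
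\[(\tilde\R^n\oplus\mathbb H^{\,l+d/2})^+\to(\tilde\R^{n+b^+(M)}\oplus\mathbb H^{\,l})^+\]
whose restriction to the $\T$-fixed sets is homotopic to the inclusion. Furuta \cite{F} showed that for $d>0$ such a map forces $b^+(M)\ge d+1$.
\end{proof}

Positivity cannot be weakened to non-negativity in \ref{cut}. The K3-surface is the union of two simply connected pieces along a three-torus, which carries a flat metric. Here $C=\R^3$, so the formula would make the invariant of the K3-surface vanish, however the pieces' invariants were defined.

Two questions remain open. The first concerns \ref{index}, where the Sobolev inequality makes square integrable curvature a small perturbation at infinity.

\begin{problem}
Does Theorem \ref{main} hold for collapsing ends, that is, without the Sobolev inequality?
\end{problem}

The set $N$ was found by a compactness argument, and it depends on the geometry of all of $M$.

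\begin{problem}
Is there a universal constant $C$ such that $N$ can be taken to be the $C/\sqrt\kappa$-neighbourhood of the set where $\CR\ge\kappa$ fails?
\end{problem}

\end{document}
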